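\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\e}{\epsilon}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}

\begin{document}

\title{The optimal relation between the essential spectrum and the volume growth of proper minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the bottom of the essential spectrum of a properly immersed minimal $m$-submanifold of $\R^n$ is at most $m/2$ times its lower Gaussian rate of volume growth. This halves the bound of Bessa, Gimeno and Polymerakis. The constant is optimal for all $2\le m<n$: we construct minimal hypersurfaces attaining equality at every positive rate. In particular, there is a complete properly immersed minimal surface in $\R^3$ whose spectrum has positive bottom.
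\end{abstract}

\section{Introduction}

On a complete Riemannian manifold $M$ the operator $-\triangle$ is essentially self-adjoint on $C_0^\infty(M)$. We write $\sigma(M)$ for its spectrum, and $\sigma_{ess}(M)$ for what remains after removing the isolated eigenvalues of finite multiplicity. By the decomposition principle \cite{DL},
\begin{equation}\label{decomp}
\inf\sigma_{ess}(M)=\sup_{K\ {\rm compact}}\ \inf_{0\ne u\in C_0^\infty(M\setminus K)}\frac{\int_M|\nabla u|^2}{\int_Mu^2}.
\end{equation}
For manifolds of infinite volume, Brooks \cite{Br} bounded this number by one quarter of the square of the exponential growth rate of geodesic balls.

Yau \cite{Y} asked for upper bounds on the bottom of the spectrum of complete minimal surfaces. Bounded ones may have no essential spectrum at all \cite{BJM}. For a proper immersion $\xi\colon M^m\to\R^n$, Ilias, Nelli and Soret \cite{INS} proved the analogue of Brooks' estimate for the extrinsic balls $\Omega_r=\{|\xi|<r\}$. Bessa, Gimeno and Polymerakis \cite{BGP} then found that minimal immersions satisfy a much stronger inequality,
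\[
\inf\sigma_{ess}(M)\le m\cdot\liminf_{r\to\infty}r^{-2}\log\vol(\Omega_r).
\]
They left open whether a proper minimal submanifold can have $\inf\sigma(M)>0$. Proper minimal surfaces of at least Gaussian area growth were recently constructed by Colding, Mart\'{\i}n and Minicozzi \cite{CMM}, but fast growth alone gives no lower bound for the spectrum. Here we determine the best constant in every dimension and codimension.

\begin{theorem}\label{thm1}
Every proper minimal immersion $\xi\colon M^m\to\R^n$ satisfies
\[
\inf\sigma_{ess}(M)\le\frac m2\cdot\liminf_{r\to\infty}\frac{\log\vol(\Omega_r)}{r^2}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
For every $m\ge2$ and $\mu>0$ there is a connected, complete, properly immersed minimal hypersurface $M^m\to\R^{m+1}$ with
\[
\lim_{r\to\infty}\frac{\log\vol(\Omega_r)}{r^2}=\mu\qquad{\it and}\qquad\inf\sigma_{ess}(M)=\frac{m\mu}2.
\]
Thus the constant in Theorem \ref{thm1} is optimal whenever $2\le m<n$.
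\end{theorem}

We record two consequences. The first answers the question of \cite{BGP}, and the second sharpens \cite[Cor.~1.4]{BGP}.

\begin{corollary}\label{cor1}
For every $m\ge2$ there is a complete properly immersed minimal hypersurface of $\R^{m+1}$ with $\inf\sigma(M)>0$.
\end{corollary}

\begin{corollary}\label{cor2}
If $\xi\colon M^m\to\R^n$ is a proper minimal immersion and $\int_Me^{-\mu|\xi|^2}<\infty$, then $\inf\sigma_{ess}(M)\le m\mu/2$. For $2\le m<n$ this bound cannot be lowered.
\end{corollary}

Theorem \ref{thm1} uses the same flux identity as \cite{BGP}, with better test functions. Most of the paper is devoted to Theorem \ref{thm2}. We take a random family of rotational minimal hypersurfaces with Gaussian density. We show that it has the required spectral gap once its members are joined along suitable intersections, and we replace these intersections one at a time by Scherk towers. The examples are immersed, and we make no claim of optimality within the embedded class.

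Gluing with Scherk towers is due to Kapouleas \cite{K1} and Traizet \cite{T}. A general theorem of this kind was announced by Kapouleas, with a proof outlined in \cite{K2}. We need a version for complete hypersurfaces which can be iterated, and we prove it in Section 4. That proof borrows Whitham's averaged conservation law \cite{W} and the Montiel--Ros method of cutting along symmetry curves \cite{MR}.

\section{Proof of Theorem \ref{thm1}}

Put $s=|\xi|^2/2m$ and $V(t)=\vol\{s<t\}$. Then $\triangle s=1$, so $\int_{\{s=t\}}|\nabla s|=V(t)$ for regular values $t$. Also $V(t)\to\infty$, by the monotonicity formula. For a piecewise $C^1$ function $f$ with compact support in $(0,\infty)$, the co-area formula and Fubini's theorem give
\[
\int_M|\nabla f(s)|^2=\int f'^2\,V\,dt,\qquad\int_Mf(s)^2=-2\int ff'\,V\,dt.
\]
Let $0<\lambda<\inf\sigma_{ess}(M)$. By \eqref{decomp} there is $t_0>0$ such that
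\begin{equation}\label{oned}
\int f'(f'+2\lambda f)\,V\,dt\ge0
\end{equation}
whenever $f$ is supported in $[t_0,\infty)$. Fix $t_1>t_0+1$ with
\[
\lambda^2e^{-2\lambda}V(t_1)\ge1+(1+2\lambda)V(t_0+1).
\]
For $T>t_1+2$, let $f$ rise linearly from $0$ to $1$ on $[t_0,t_0+1]$ and equal $1$ up to $t_1$. Let it solve $f'=-\lambda f$ on $[t_1,t_1+1]$ and $f'=-2\lambda f$ on $[t_1+1,T-1]$, and fall linearly to $0$ on $[T-1,T]$.

The second and fourth intervals contribute nothing to \eqref{oned}. The first and third together contribute at most $-1$, and the last at most $f(T-1)^2V(T)$. Hence $V(T)\ge ce^{4\lambda T}$ with $c>0$ independent of $T$. That is, $\vol(\Omega_r)\ge ce^{2\lambda r^2/m}$ for large $r$, which proves Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}

\subsection{Rotational sheets}

Write $\R^{m+1}=\R^2\times\R^{m-1}$. Let $(x,\phi)$ be polar coordinates on the first factor, and let $y$ be the norm on the second (the signed coordinate if $m=2$). Set $r^2=x^2+y^2$ and $\omega=xy^{m-2}$. Let $\Pi$ be the quadrant $x,y>0$ (the half-plane $x>0$ if $m=2$). Its points are orbits of $SO(2)\times SO(m-1)$. The angular coordinates identify each of them with $\mathcal O=\mathbb S^1\times\mathbb S^{m-2}$ (with $\mathcal O=\mathbb S^1$ if $m=2$).

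A curve $\gamma(t)$ in $\Pi$ of unit Euclidean speed generates a minimal hypersurface exactly when it traces a geodesic of $\omega^2(dx^2+dy^2)$, that is, when $(\omega\gamma')'=\nabla\omega$. On functions of $t$ we then have $\triangle U=\omega^{-1}(\omega U')'$, and
\begin{equation}\label{lap}
\triangle r^2=2m,\qquad\triangle x=1/x,\qquad\triangle y=(m-2)/y.
\end{equation}
Terms with a factor $m-2$ are omitted when $m=2$. The Liouville measure $\mathcal L$ on unoriented maximal geodesics satisfies
\begin{equation}\label{liou}
\int\!\!\int_\gamma F\,\omega\,dt\,d\mathcal L(\gamma)=\int_\Pi\int_0^\pi F\,\omega^2\,d\psi\,dx\,dy
\end{equation}
for functions $F\ge0$ of a point and a direction $\psi$. By Crofton's formula, the geodesics meeting a given curve have measure at most twice the integral of $\omega$ over that curve.

A {\em profile} is a maximal geodesic on which $r$ has a critical point. By \eqref{lap} this point is unique. The hypersurface generated by a profile is a {\em sheet}. The phase plane argument below is classical; compare \cite{A}.

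\begin{lemma}\label{prof}
Almost every geodesic is a profile. Each sheet is properly immersed, and its two ends are normal graphs of size $O(\log r)$ over a fixed minimal cone $\mathcal C$, with the corresponding bounds on derivatives. Moreover $\int_{\gamma\cap\{r\le R\}}\omega\,dt\le R^m$.
\end{lemma}
Proof: Suppose that $r'>0$ along a geodesic. Since $(\omega(r^2)')'=2m\omega$, its backward half is bounded and has $\int\omega\,dt<\infty$. So for some $R$ it meets $\{\omega=\e,\ r\le R\}$ for all small $\e$. By Crofton's formula such geodesics form a null set.

Write $\omega=r^{m-1}f(\varphi)$, where $\varphi$ is the polar angle in $\Pi$. Let $\beta$ be the angle from the radial direction to $\gamma'$. In the parameter $\int dt/r$ the geodesic equation is
\begin{equation}\label{ode}
\dot\varphi=\sin\beta,\qquad\dot\beta=-m\sin\beta+(f'/f)\cos\beta.
\end{equation}
It implies $(f\cos\beta)^{\textstyle\cdot}=mf\sin^2\beta$. Each half of a profile starts with $\cos\beta=0$, so afterwards it stays in a compact subset of $\{f\cos\beta>0\}$. By LaSalle's principle it converges to $(\varphi_*,0)$, where $\varphi_*$ is the unique critical point of $f$. This equilibrium defines $\mathcal C$.

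Its characteristic polynomial is $(z+1)^2$ if $m=2$. If $m\ge3$ it is $z^2+mz+2(m-1)$, whose roots have real part less than $-1$. This gives the asymptotics. The last assertion follows by integrating $(\omega(r^2)')'=2m\omega$. This proves Lemma \ref{prof}.

\vspace{2mm}

Let $G$ be generated by $SO(m-1)$, the reflection $\phi\mapsto-\phi$ and the rotation $\phi\mapsto\phi+2\pi/N_0$, where $N_0\ge14$ is fixed below. Let $H^l_\delta$ be the space of $G$-invariant normal fields with finite norm
\[
\|u\|_{l,\delta}^2=\sum_{i\le l}\int r^{2i-2\delta-m}|\nabla^iu|^2.
\]
A $G$-equivariant, properly immersed minimal hypersurface $\Sigma$ avoiding $\{\omega=0\}$ is {\em admissible} if, outside a compact set, it consists of finitely many normal graphs over the end of $\mathcal C$, of class $H^l_{1/4}$ for all $l$. It may be disconnected or one-sided. Put $\delta^*=7/4-m$. We call an admissible $\Sigma$ {\em nondegenerate} if its Jacobi operator $L$ has no kernel in $H^0_{\delta^*}$.

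On $\mathcal C$ we have
\begin{equation}\label{cone}
r^2L=(r\partial_r)^2+(m-2)r\partial_r+(m-1)\partial_\phi^2+r^2|A|^2,
\end{equation}
where $r^2|A|^2$ is $m-1$ if $m\ge3$ and $0$ if $m=2$. The indicial roots of the Fourier mode $0$ have real parts in $[2-m,0]$. Every other invariant mode has one root above $1$ and one below $1-m$. The Fourier transform in $\log r$ therefore gives, as in \cite{LM},
\begin{equation}\label{end}
\|u\|_{2,\delta^*}\le C\|Lu\|_{0,\delta^*-2}
\end{equation}
for $u$ supported far out in an end. This estimate is stable under small perturbations of the end.

By compactness, nondegeneracy implies
\begin{equation}\label{nd}
\|u\|_{0,\delta^*}\le C\|Lu\|_{0,\delta^*-2}\qquad\text{for all invariant }u\in C_0^\infty.
\end{equation}
By duality and elliptic regularity, \eqref{nd} gives a right inverse of $L\colon H^{l+2}_{1/4}\to H^l_{-7/4}$. Conversely, a right inverse implies nondegeneracy, by integration by parts.

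\begin{lemma}\label{generic}
If $N_0$ is large, almost every sheet is nondegenerate.
\end{lemma}
Proof: Separate variables in $\phi$. No nonzero solution in the mode $0$ lies in $H^0_{\delta^*}$, because $\delta^*<2-m$. In a mode $n\ge N_0$, there is a kernel exactly when the solutions of $\triangle u=(n^2x^{-2}-|A|^2)u$ decaying at the two ends have zero Wronskian.

Up to dilation, a profile is determined by the polar angle $\varphi_0$ of its point closest to the origin. The equilibrium of \eqref{ode} is a sink. Hence the solutions of \eqref{ode} extend holomorphically to nearby complex $\varphi_0$, with uniform exponential convergence. The decaying solutions are given by Volterra series, so their Wronskian is analytic in $\varphi_0$.

Fix one sheet and take $N_0^2>\sup x^2|A|^2$ on it. By the maximum principle none of the Wronskians vanishes for this sheet. So only countably many $\varphi_0$ are exceptional, which proves Lemma \ref{generic}.

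\vspace{2mm}

A {\em joint} of $\Sigma$ is an invariant submanifold $Z=\{(x,y)=c(\phi)\}$ along which two invariant embedded bands, disjoint in the abstract manifold $\Sigma$, cross transversally. The next result is proved in Section 4.

\begin{proposition}\label{glue}
Let $Z$ be a joint of a nondegenerate $\Sigma$, and let $\eta>0$ and $l\in\mathbb N$. There are a nondegenerate $\Sigma'$ and a compact connected invariant domain $K\subset\Sigma'$, the {\em core}, with the following properties.
\begin{enumerate}
\item[(i)] $\Sigma'\setminus K$ is the normal graph of a field $v$ over $\Sigma$ minus two thin bands around the preimages of $Z$. The four boundary components are $\eta$-close to $Z$ in $C^1$. We have $|v|/r+|\nabla v|\le\eta r^{-3/4}$, and $\|v\|_{l,1/4}\le\eta$ outside the $\eta$-neighbourhood of these preimages.
\item[(ii)] $K$ lies within distance $\eta$ of $Z$ and has volume at most $\eta$. If $u\in C^\infty(K)$ has boundary values $u_1,\dots,u_4$, regarded as elements of $L^2(\mathcal O)$, then
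\[
\|u_i-u_j\|^2\le\eta\int_K|\nabla u|^2,\qquad\int_Ku^2\le\eta\Big(\|u_1\|^2+\int_K|\nabla u|^2\Big).
\]
\end{enumerate}
\end{proposition}

\subsection{A net with the optimal spectral gap}

Put $\ell=x+(m-2)y$ and define
\[
\frac1\varrho=\frac1x+\frac{(m-2)^2}y,\qquad\Psi=\mu r^2+\Lambda\ell,\qquad D=2m\mu+\frac\Lambda\varrho.
\]
The Lipschitz function $\varrho$ is comparable to the distance from $\partial\Pi$. By \eqref{lap}, $\triangle\ell=1/\varrho$ and $\triangle\Psi=D$ on every sheet. Thus $\tau=\Psi'$ satisfies $(\omega\tau)'=\omega D$ along a profile $\gamma$. It has exactly one zero, the {\em foot} of $\gamma$, where $\Psi$ attains its minimum $\Psi_\gamma$.

Define $\varrho_0$ by $16m^3\mu\varrho_0^2=1$. For large $\Lambda$ there is a function $\chi$ of $\varrho$, equal to $0$ for $\varrho\le\varrho_0$ and to $\pi/2$ for $\varrho\ge2\varrho_0$, with
\begin{equation}\label{chi}
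|\nabla\chi|^2\le\frac{m\mu}2\cos^2\chi+\frac\Lambda{16\varrho_0}\sin^2\chi.
\end{equation}
Indeed, the integral over $0\le\chi\le\pi/2$ of the right side to the power $-1/2$ tends to $0$ as $\Lambda\to\infty$. We fix $\Lambda$ so large that \eqref{chi} and the next lemma hold.

\begin{lemma}\label{laplace}
For $p\in\Pi$, give the direction of the profile $\gamma$ through $p$ the weight $e^{\Psi_\gamma-\Psi(p)}d\psi$. If $\Lambda$ is large, the following hold uniformly as $p\to\infty$ in $\{\varrho\ge\varrho_0/2\}$. The total weight is at least $c/r$. For the normalized weight, the density of $\tau$ is bounded on bounded intervals, and the mean of $\tau^2$ is at most $D+\Lambda/(2\varrho)+o(1)$.
\end{lemma}
Proof: Put $z=|\tau|/\sqrt D$ and $B=\varrho\sqrt D$, evaluated at $p$. Note that $B^2\ge\Lambda\varrho_0/2$ is large. At distance $t\le c\varrho$ from $p$, the functions $\omega$ and $D$ change by factors $1+O(t/\varrho)$, with constants depending only on $m$. Integrating $(\omega\tau)'=\omega D$ from $p$ towards the foot gives
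\[
\Psi(p)-\Psi_\gamma=\frac{z^2}2\big(1+O(z/B)\big)\ \text{ if }z\le cB,\qquad\Psi(p)-\Psi_\gamma\ge c'Bz\ \text{ if }z\ge cB,
\]
for small $c,c'>0$ depending only on $m$.

Moreover $d\psi=(|\nabla\Psi|^2-\tau^2)^{-1/2}d\tau$, where $|\nabla\Psi|\sim2\mu r$, and $D$ is bounded above and below. The first two assertions follow. Comparison with the Gaussian shows that $z^2$ has mean $1+O(1/B)+o(1)$. So the mean of $\tau^2$ is at most $D+C(m)\sqrt D/\varrho+o(1)$. Finally $D\le2m\mu+2\Lambda/\varrho_0$, so $C(m)\sqrt D\le\Lambda/2$ for large $\Lambda$. This proves Lemma \ref{laplace}.

\vspace{2mm}

Tile the plane by squares of side comparable to $(1+r)^{-6}$, and call those meeting $\{\varrho\ge\varrho_0\}$ {\em cells}. For $\eta,\beta>0$ put $b^2=D+\Lambda/(2\varrho)+\eta$ and
\[
W_+=(\tau^2-b^2)_+,\qquad W_-=(b^2-\tau^2)\,{\bf 1}_{\{\beta\le|\tau|\le b-\beta\}}.
\]
Then $\tau^2-b^2\le W_+-W_-$. By Lemma \ref{laplace} we can choose $\beta=\beta(\eta)$ so that $W_--W_+$ has mean at least $\eta/2$ at every point of every distant cell. From now on, integrals over profiles are taken against $\omega\,dt$ unless another measure is shown.

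\begin{lemma}\label{random}
There is a disjoint union of profiles $\Gamma=\bigsqcup_{j\ge1}\gamma_j$ such that:
\begin{enumerate}
\item[(a)] all its sheets are nondegenerate, and $\Gamma\to\Pi$ is at most two-to-one;
\item[(b)] at most $e^{\mu R^2+O(R)}$ of the profiles meet $\{r\le R\}$;
\item[(c)] for large $r$, each disc of radius $r^{-5}$ centred at a point of radius $r$ in $\{\varrho\ge\varrho_0\}$ contains at least $e^r$ feet;
\item[(d)] for each rational $\eta>0$, all but finitely many cells $Q$ satisfy $\int_{\Gamma\cap Q}W_+<\int_{\Gamma\cap Q}W_-$.
\end{enumerate}
\end{lemma}
Proof: We show that a Poisson process of intensity $e^{\Psi_\gamma}d\mathcal L$ has these properties almost surely.

A profile covers a point at most twice, since $r$ is monotone on each half. Crossings of geodesics are transversal, hence countable, and the profiles through a given point form a null set. With Lemma \ref{generic} this gives (a). Crofton's formula, Markov's inequality and the Borel--Cantelli lemma give (b).

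By \eqref{liou} and Lemma \ref{laplace}, $\int_{\Gamma\cap Q}(W_--W_+)$ has expectation at least $r^{-C}e^\Psi$, where $r$ and $\Psi$ are evaluated at any point of $Q$. A single profile contributes at most $r^C$ in absolute value, so the variance is at most $r^{C'}e^\Psi$. By Chebyshev's inequality the probabilities of failure are summable over the cells. This gives (d).

Finally, a profile through $p$ with $|\tau|\le cr^{-5}$ has its foot within $r^{-5}/4$ of $p$. By \eqref{liou} and Lemma \ref{prof}, the expected number of feet in a disc of radius $r^{-5}/2$ is therefore at least $r^{-C}e^\Psi$. The same argument, applied to discs centred at the centres of the cells, gives (c). This proves Lemma \ref{random}.

\vspace{2mm}

Choose large integers $R_j\ge j$ such that $\gamma_j\cap\{r\ge R_j/2\}$ consists of two almost radial arcs, with polar angle close to $\varphi_*$, on which $|\tau|\ge\mu r$. The two components of $\gamma_j\cap\{r\ge R_j\}$ are the {\em tails} of $\gamma_j$. On them we {\em mark} the points of radius $i^{1/4}>R_j$, $i\in\mathbb N$. Consecutive marked points are at distance comparable to $r^{-3}$, and $\Gamma$ has at most $2R^5$ marked points of radius at most $R$.

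We shall join two kinds of pairs of points of $\Gamma$.
\begin{itemize}
\item A {\em crossing pair} consists of two points with the same image in $\Pi$, neither on a tail and both with $|\tau|>1/r$. Each profile takes part in finitely many of these.
\item A {\em tail pair} consists of a marked point $q$ and a foot $q^*$ with $|q-q^*|\le2r(q)^{1/2}$. Every marked point is to have a partner, and $q\mapsto q^*$ is to be injective.
\end{itemize}
The partners $q^*$ will be chosen later. The next estimate holds for any choice.

\begin{proposition}\label{net}
For every $\eta>0$ there is $R$ with the following property. If $U\in H^1(\Gamma)$ has compact support in $\{r\ge R\}$ and takes equal values at the two points of every pair, then
\[
\int_\Gamma U'^2\ge\Big(\frac{m\mu}2-\eta\Big)\int_\Gamma U^2.
\]
\end{proposition}
Proof: We may take $\eta$ rational. Assume first that $U$ is supported in $\{\varrho\ge\varrho_0\}$. For $p\in\Gamma$ let $I_p$ be the arc of length $2r^{-3}$ centred at $p$, and put $e(p)=\int_{I_p}|(U^2)'|\,dt$. Let $\Gamma_0=\bigcup_j\gamma_j\cap\{r\le R_j-2R_j^{-3}\}$.

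Suppose that $p\in\Gamma_0$ and $q\in\Gamma$ lie in the same distant cell $Q$, with $W_+(p)>0$ and $W_-(q)>0$. Their values of $|\tau|$ differ by at least $\beta/2$, so their tangent lines make an angle of at least $c\beta/r$. Their distance is $O(r^{-6})$, and the curvatures of $I_p$ and $I_q$ are bounded. Hence $I_p$ and $I_q$ cross. Both arcs avoid the tails and have $|\tau|\ge\beta/2$, so they contain a crossing pair. Therefore
\[
U(p)^2\le U(q)^2+e(p)+e(q).
\]
Multiply by $W_+(p)W_-(q)$, integrate in $p$ and $q$, divide by $\int_{\Gamma\cap Q}W_-$, and use (d). Since $W_\pm\le Cr^2$ and the arcs have length $2r^{-3}$, summation over the cells gives
\[
\int_{\Gamma_0}W_+U^2\le\int_\Gamma W_-U^2+\frac CR\int_\Gamma(U^2+U'^2).
\]

Next divide $\Gamma\setminus\Gamma_0$ into arcs $I$ of length $O(r^{-3})$, each containing one marked point $q$. Let $I^*$ be the arc of length $1$ centred at $q^*$. We have $U(q)=U(q^*)$, and $\omega(q)$ is comparable to $\omega(q^*)$. So the one-dimensional Sobolev inequality gives
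\[
\int_IW_+U^2\le\frac Cr\int_{I\cup I^*}(U^2+U'^2).
\]
The arcs $I^*$ lie on distinct profiles. Adding up, we obtain
\[
\int_\Gamma(\tau^2-b^2)U^2\le\frac CR\int_\Gamma(U^2+U'^2).
\]
On the other hand, integration by parts on each profile gives
\[
0\le\int_\Gamma\Big(U'+\frac\tau2U\Big)^2=\int_\Gamma\Big(U'^2-\frac D2U^2+\frac{\tau^2}4U^2\Big).
\]
Since $D/2-b^2/4=m\mu/2+\Lambda/(8\varrho)-\eta/4$, it follows for large $R$ that
\begin{equation}\label{far}
\int_\Gamma U'^2\ge\int_\Gamma\Big(\frac{m\mu}2-\eta+\frac\Lambda{8\varrho}\Big)U^2.
\end{equation}

If instead $U$ is supported in $\{\varrho\le2\varrho_0\}$, then $\triangle\ell=1/\varrho$ and $|\ell'|\le m$ give $\int U^2\le4m\varrho_0\int|UU'|$. Hence $\int U'^2\ge m\mu\int U^2$.

For general $U$, apply this to $U\cos\chi$ and apply \eqref{far} to $U\sin\chi$. The latter still takes equal values on pairs, since $\chi=\pi/2$ at tail pairs. The identity $U'^2=(U\cos\chi)'^2+(U\sin\chi)'^2-\chi'^2U^2$ and \eqref{chi} now prove Proposition \ref{net}.

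\subsection{The hypersurface}

The feet, the marked points and the points of crossing pairs divide $\Gamma$ into compact {\em edges}. Arrange the crossing pairs and the marked points in one sequence, with the marked points of each tail in increasing order. We treat them in turn by Proposition \ref{glue}, adding each sheet as a new component when it is first needed.

After $n$ steps we have a nondegenerate $\Sigma_n$. It consists of $n$ cores and the normal graph of a function $v_n$ over finitely many sheets with thin bands removed. We maintain two conditions:
\begin{enumerate}
\item[(A)] $\sup r^{1/2}(|v_n|/r+|\nabla v_n|)<\eta_j$ on the $j$-th sheet;
\item[(B)] $\sup r^5|\partial_\phi v_n|<1$ on the part of each tail beginning midway between its last treated and first untreated marked points (on the whole tail if none has been treated).
\end{enumerate}

The numbers $\eta_j\le R_j^{-7}$ are fixed in advance, so small that (A) has two consequences. First, the graph map is $(1+r^{-1/2})$-bi-Lipschitz. Second, every crossing pair gives a joint whose preimage over a point $\gamma_j(t_0)$ of the pair is $\{t=t_0+f(\phi)\}$, with $|f|+|f'|$ less than $1/(10j)$ times both the lengths of the adjacent edges and the minimum of $\varrho$ on them. This imposes finitely many conditions on each $\eta_j$.

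To treat a marked point $q$, let $p\in\Pi$ be the position at $\phi=0$ of the point of $\Sigma_n$ over $q$. By (A), $|p-q|\le r^{1/2}$. By (c) and the polynomial bound on the number of marked points, there is an unused foot $q^*$ within $2r^{-5}$ of $p$. The tail is almost radial, while the profile of $q^*$ is almost perpendicular to the radial direction at its foot. By (A), (B) and the implicit function theorem in each meridian plane, the two graphs meet in a joint. Its preimages near $q$ and $q^*$ have the form above, with $|f|+|f'|=O(r^{-5})$. The adjacent edges have length at least $cr^{-3}$, because no point of a crossing pair lies within $c/r$ of $q^*$ on its profile. So the preimages of different joints are disjoint.

Condition (A) persists if the parameter $\eta$ of Proposition \ref{glue} is small. For (B), consider the Jacobi field $w=\langle\partial_\phi,\nu\rangle$ on an end. It is $O(r^{1/4})$, it is comparable to $\partial_\phi v_n$ in absolute value, and it vanishes on the mirrors of $G$. Let $|\phi-\phi_0|\le\pi/(2N_0)$ be a sector between consecutive mirrors. By \eqref{cone} and $N_0\ge14$, the functions
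\[
r^\kappa\cos\big(N_0(\phi-\phi_0)/2\big),\qquad\kappa=1,-6,
\]
are positive strict supersolutions far out in this sector. The maximum principle gives $|w|\le Cr^{-6}$, uniformly for all minimal ends close to the given one in $H^l_{1/4}$, with $l$ large. Together with closeness on compact sets, this shows that (B) persists.

We let $l\to\infty$ and take the successive values of $\eta$ so small that the hypersurfaces converge locally smoothly. We also require that the inequalities (ii) of each earlier core survive with twice their constant, which is possible because the trace operator is compact. By (A) and (b), each ball meets only finitely many sheets and cores. So the limit $M$ is a smooth, properly immersed, hence complete, minimal hypersurface. Taking the total volume of the cores finite, we get from (A), (b) and Lemma \ref{prof} that
\begin{equation}\label{volume}
\limsup_{r\to\infty}r^{-2}\log\vol(\Omega_r)\le\mu.
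\end{equation}

Each component of $M$ minus its cores is a graph over a region $t_-(\phi)<t<t_+(\phi)$ corresponding to an edge. An affine change of $t$ identifies it with the rotational band over that edge. By our choices, the bi-Lipschitz constants tend to $1$ at infinity.

Let $u\in C_0^\infty(M\setminus\Omega_R)$, and put $U(t)=\|u(t,\cdot)\|_{L^2(\mathcal O)}$ on each edge. Then $|U'|\le\|\partial_tu\|_{L^2(\mathcal O)}$. At a pair with core $K$, the four one-sided values of $U$ differ by at most $(2\eta\int_K|\nabla u|^2)^{1/2}$. Here $\eta$ may be taken as small as we wish in terms of the four adjacent edges, which were fixed beforehand.

We can therefore make the four values equal by adding functions that are affine on the edges, of total squared $H^1$ norm $o(1)\int_M|\nabla u|^2$ as $R\to\infty$. Similarly, the second inequality in (ii) shows that the integral of $u^2$ over all the cores is $o(1)\int_M(u^2+|\nabla u|^2)$. Proposition \ref{net} now gives
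\[
\int_M|\nabla u|^2\ge\Big(\frac{m\mu}2-o(1)\Big)\int_Mu^2.
\]
This inequality and \eqref{volume} pass to any connected component of $M$. For that component, \eqref{decomp} and Theorem \ref{thm1} give
\[
\frac{m\mu}2\le\inf\sigma_{ess}\le\frac m2\liminf_{r\to\infty}\frac{\log\vol(\Omega_r)}{r^2}\le\frac m2\limsup_{r\to\infty}\frac{\log\vol(\Omega_r)}{r^2}\le\frac{m\mu}2.
\]
This proves Theorem \ref{thm2}.

\vspace{2mm}

The corollaries follow quickly. If $0$ were in the spectrum of one of these hypersurfaces, it would be an eigenvalue with a constant eigenfunction. The volume is infinite, so this is impossible, and Corollary \ref{cor1} follows. Under the hypothesis of Corollary \ref{cor2} we have $\vol(\Omega_r)\le Ce^{\mu r^2}$, so Theorem \ref{thm1} gives the bound. It is optimal because the examples of every rate $\mu'<\mu$ satisfy that hypothesis.

\section{Proof of Proposition \ref{glue}}

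Near the joint we divide by $SO(m-1)$ and work with surfaces in the three-dimensional metric $g=y^{m-2}(dx^2+x^2d\phi^2+dy^2)$. This multiplies the mean curvature $H$ by a smooth positive factor. It does the same to $L$, up to a term of order zero and size $O(|H|)$. Neither change affects the estimates. Our sign convention makes $L=\triangle+|A|^2+{\rm Ric}(\nu,\nu)$ the linearization of $H$.

Now $Z$ is a closed curve. On a tube around it we use coordinates $(s,z_1,z_2)$. Here $s$ is the arclength parameter of the nearest point of $Z$, measured from a mirror, and $z_1,z_2$ are the signed distances from the two bands. The group acts only on $s$. Other parts of $\Sigma$ which pass through the tube play no role in the local construction.

\subsection{Scherk's surfaces}

Freezing the coefficients of $g$ at $(s,0,0)$ gives a Euclidean metric in variables $(Y_0,Y_1,Y_2)$. The unit vector $e_0=\partial_{Y_0}$ is perpendicular to the {\em horizontal} plane $Y_0=0$. For $k>0$ consider Scherk's minimal surface
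\[
\cos^2\!\alpha\,\cosh\frac{kx_1}{\cos\alpha}-\sin^2\!\alpha\,\cosh\frac{kx_2}{\sin\alpha}=\cos\theta,\qquad\theta=kY_0.
\]
Its four wings converge exponentially to half-planes. We choose $\alpha$ and the orthonormal horizontal coordinates $x_1,x_2$, smoothly in $s$, so that these are parallel to the planes $Y_1=0$ and $Y_2=0$.

Let $S_{s,k}$ be the quotient by the period, viewed in the variables $(\theta,Y_1,Y_2)\in\R/2\pi\mathbb Z\times\R^2$. Put $t=\max(|Y_1|,|Y_2|)$. We identify all the $S_{s,k}$ with one surface $S$, preserving the coordinates $(\theta,t)$ on the wings. A function on $S$, possibly depending on parameters, is {\em decaying} if it and all its derivatives are $O(e^{-ct})$ for some $c>0$.

The Gauss map $\nu$ is a conformal diffeomorphism from $S$ onto the sphere minus four points of the equator, and $L_S=\frac12|A|^2(\triangle_{\mathbb S^2}+2)$; see \cite{K1,MR}. The component $\nu_0=\nu\cdot e_0$ vanishes exactly where $\sin\theta=0$, and to first order. Each half-period between two such levels is mapped to a hemisphere. Since $S$ is invariant under $-{\rm Id}$, the tensor $\nu\otimes A$, which has odd rank, satisfies
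\begin{equation}\label{odd}
\int_S\nu\otimes A=0.
\end{equation}

\begin{lemma}\label{model}
Let $f$ be decaying, with $\int_Sf\nu_0=0$. Then $L_Su=f$ has a solution which on each wing is an affine function of $t$ plus a decaying function. If $\int_Sf\nu=0$, the affine functions can be taken constant. The solution can be chosen smooth in $s$ and equivariant.
\end{lemma}
Proof: Suppose that $\int_Sf\nu=0$. On the sphere, $f/|A|^2$ lies in $L^p$ for some $p>1$ and is orthogonal to the kernel of $\triangle_{\mathbb S^2}+2$. So there is a H\"older continuous solution, and it converges exponentially on each wing.

In general, let $u_1$ equal $t$ far out on one wing and $0$ on the others. By Green's formula, $\int_S\nu L_Su_1$ is a nonzero multiple of the limiting normal of that wing. These normals span the horizontal plane, so subtracting such terms reduces us to the first case.

The operators form a smooth Fredholm family on exponentially weighted spaces, enlarged by the affine parts, with kernels of constant dimension. This gives smoothness in $s$, and averaging gives equivariance. Lemma \ref{model} is proved.

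\vspace{2mm}

By scaling, $\int_{S_{s,k}}\nu_0^2=c(s)k^{-2}$ with $c(s)>0$. Let $k_0$ be the constant multiple of $\sqrt{c(s)}$ with $\int_Zk_0\,ds=2\pi$, and write $S_s=S_{s,k_0(s)}$.

\subsection{Approximate solutions}

Let $\hat\Sigma$ be $\Sigma$ cut along the two preimages of $Z$. We take graphs over it along a fixed invariant transversal direction, which is a coordinate direction in the tube and the normal direction far away. A {\em configuration} consists of the following data, smooth in $\e\in[0,\e_0)$:
\begin{itemize}
\item a function $k(\e,s)>0$ with $k(0,s)=k_0(s)$ and $\int_Zk\,ds=2\pi$;
\item compactly supported diffeomorphisms $\Phi_\e$ of the tube, with $\Phi_0={\rm Id}$;
\item displacements $v_\e$ of $\hat\Sigma$, smooth up to the boundary and in every $H^l_{1/4}$, with $v_0=0$;
\item embeddings $X(\e,s)\colon S\to\R/2\pi\mathbb Z\times\R^2$, with $X(0,s)$ parametrizing $S_s$, whose wings are the graphs of $\e^{-1}v_\e(s,\e t)+w$ with $w$ decaying.
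\end{itemize}
All data are equivariant, with reflections reversing $\theta$. Only the range of $t$ inside the tube matters. We multiply decaying terms by a cut-off function of $\e t$, which changes them by $O(\e^\infty)$. A configuration exists: take $k=k_0$ and $\Phi_\e={\rm Id}$, and near the boundary let $v_\e$ be $\e$ times the offset of the corresponding wing of $S_s$.

Put $\Theta(s)=\int_0^sk$. For $1/\e\in N_0\mathbb N$ and $\vartheta\in\R/2\pi\mathbb Z$, consider
\[
\big\{(s,\e Y_1,\e Y_2):\ (\Theta(s)/\e+\vartheta,Y_1,Y_2)\in X(\e,s)(S)\big\}.
\]
Apply $\Phi_\e$, and continue outside the tube by the graph of $v_\e$. This gives a surface $\Sigma_{\e,\vartheta}$, and $\Sigma_\e=\Sigma_{\e,0}$ is invariant. In the tube we always compute before applying $\Phi_\e$, using the metric $\Phi_\e^*g$.

Let $H^{out}$ be the mean curvature of the graph of $v_\e$ alone. After dilation by $1/\e$, the surface and the metric depend smoothly on $\e$ down to $\e=0$. So $\e H$ is a smooth function of $\e$, $s$ and the point of $S$. It has the form
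\[
\e H=F+\e\,\chi_SH^{out}(\e,s,\e t),
\]
where $\chi_S$ is a fixed cut-off to the wings and $F$ is decaying. The configuration has {\em order $j$} if the Taylor expansions in $\e$ of $F$ and $H^{out}$ have no terms below $\e^j$. We then write $F_j$ and $H_j$ for the coefficients of $\e^j$. Every configuration has order $1$.

\begin{lemma}\label{formal}
There are configurations of every order.
\end{lemma}
Proof: We pass from order $j$ to order $j+1$ in three steps.

{\em Step 1: we arrange that $\int_SF_j\nu_0=0$.} Write the normal velocity of $\vartheta\mapsto\Sigma_{\e,\vartheta}$ as $-\e\zeta$. Then $\zeta$ is decaying, and $\zeta=\nu_0/k_0$ at $\e=0$. For any function $\psi(s)$, the $\vartheta$-derivative of the integral of $\psi$ over the part of $\Sigma_{\e,\vartheta}$ in the tube has mean zero. By the first variation formula,
\[
\int_0^{2\pi}\!\!\int_{\Sigma_{\e,\vartheta}}\big(\psi'\,ds(\nu)-\psi H\big)\zeta\,dA\,d\vartheta=0.
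\]
On $Z\times S$ we have $dA\,d\vartheta=\e\,d\mathfrak m\,ds$, where the measure $\mathfrak m$ on $S$ is smooth in $(\e,s)$ and equals $k_0\,dA_S$ at $\e=0$. Hence $J=\int_Sds(\nu)\,\zeta\,d\mathfrak m$ satisfies, as a Taylor series in $\e$,
\[
\partial_sJ=-\int_SH\zeta\,d\mathfrak m=-\e^{j-1}\int_SF_j\nu_0+O(\e^j).
\]
So it suffices to make $\partial_sJ=O(\e^j)$. The leading term $J_0=c(s)k_0^{-2}$ is a positive constant, which settles the case $j=1$.

For $j\ge2$, the Taylor coefficients of $J$ before $J_{j-1}$ are constant. Add $\e^{j-1}\dot k(s)$ to $k$. Add to $X$ the corresponding variation $\e^{j-1}\dot k\,\partial_kS_{s,k}$, absorbing the change of offsets by a term of size $\e^j$ in $v_\e$. All the $S_{s,k}$ are minimal, so the order is still $j$. The coefficient $J_{j-1}$ changes by $-2J_0\dot k/k_0$. We take $\dot k=k_0(J_{j-1}-{\rm const})/(2J_0)$, with the constant chosen so that $\int_Z\dot k=0$.

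{\em Step 2: we remove $F_j$.} Solve $L_Su=-F_j$ by Lemma \ref{model}. Displace $X$ by a field with normal component $\e^ju$, pointing in the graph direction on the wings. On a wing, the affine part $\e^j(a_1t+a_0)$ of this displacement is realized by adding $\e^ja_1|z_i|+\e^{j+1}a_0$, suitably cut off, to $v_\e$. Here $z_i$ is the coordinate along that wing. Now $F=O(\e^{j+1})$, and still $H^{out}=O(\e^j)$.

{\em Step 3: we remove $H_j$.} By nondegeneracy we can solve $L\dot v=-H_j$ on the uncut $\Sigma$. The right side is piecewise smooth. So $\dot v$ is $C^1$, and smooth up to $Z$ from each side. By transversality we can write $\dot v=V^\perp+v'$, where $V$ is a smooth invariant vector field supported in the tube and $v'$ vanishes with its gradient along $Z$.

Replace $\Phi_\e$ by $\Phi_\e\circ\exp(\e^jV)$ and add $\e^jv'$ to $v_\e$. Then $H^{out}=O(\e^{j+1})$. The term $v'$ changes $X$ only at order $\e^{j+1}$. The metric changes at leading order by $\e^j\dot g$, where $\dot g$ is the Lie derivative of $g$ along $V$. This produces the new coefficient $F_j=-\langle A,\dot g(s,0,0)\rangle$, and $\int_SF_j\nu=0$ by \eqref{odd}. We may therefore repeat Step 2 with $a_1=0$, which changes $v_\e$ only at order $\e^{j+1}$. This proves Lemma \ref{formal}.

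\subsection{The linear estimate}

Fix a configuration of large order $j$. Then $H=O(\e^{j-1})$ on $\Sigma_\e$, and differentiation in $\vartheta$ gives $L\zeta=O(\e^{j-2})$. In the tube $\Sigma_\e$ has an invariant unit normal, and $\zeta$ is odd under the reflections. Let $T$ be the part $t<\rho/\e$ of the tower, with $\rho$ small and fixed. We cut $\zeta$ off inside $T$, at an exponentially small cost.

\begin{lemma}\label{linear}
For small $\e$, every invariant $u\in C_0^\infty(T)$ satisfies $\|u\|_{L^2}\le C\|Lu\|_{L^2}$, with $C$ independent of $\e$.

Moreover, let $u_\e$ be such functions with $\|Lu_\e\|_{L^2}$ bounded. Suppose that, as normal fields, $u_\e\to u$ and $Lu_\e\to f$ weakly away from $Z$. Then $Lu=f$ on each of the two bands, across $Z$.
\end{lemma}
Proof: Let $Q(u,\psi)=-\int\psi Lu$ be the index form, extended to $H^1$. Cut $T$ into the $2/\e$ pieces $i\pi\le\Theta/\e\le(i+1)\pi$, with midpoints $s_i$. After dilation by $1/\e$, identify the $i$-th piece equivariantly with a half-period $P_i$ of $S_{s_i}$, truncated at $t=\rho/\e$. The two metrics differ by $O(\e(1+t))$, and the two potentials by $O(\e e^{-ct}+\e^2)$. We extend functions by zero to all of $P_i$.

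Put $\|f\|_i^2=\int_{P_i}(|\nabla f|^2+|A|^2f^2)$. This is an $H^1$ norm on the hemisphere, and it controls $\int_{P_i}(1+t)^{-3}f^2$.

{\em Decomposition.} Fix a small $\kappa>0$. Let $a(s)$ equal a constant $a_i$ on the $i$-th piece, except in the layers $|\Theta/\e-i\pi|\le\kappa$, where it interpolates linearly. There is a unique choice of the $a_i$ for which $h=u-a\zeta$ satisfies $\int_{P_i}|A|^2h=0$ for all $i$, because this linear system is diagonally dominant. By uniqueness $a$ is odd, so $\sum a_i=0$.

On $P_i$ write $h=p_i\cdot\nu+h_i$, where $p_i$ is a horizontal vector and $h_i$ is orthogonal on the hemisphere to the constants and to the horizontal components of $\nu$. Put
\[
E^2=\sum_i\|h_i\|_i^2,\qquad B^2=\sum_i(a_{i+1}-a_i)^2.
\]
Since $h=0$ at $t=\rho/\e$, integration along the wings gives the first two inequalities below. The third is the discrete Poincar\'e inequality.
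\begin{equation}\label{small}
\e|p_i|^2\le C\rho\|h_i\|_i^2,\qquad\e^2\!\int_{P_i}h^2\le C\rho^2\|h_i\|_i^2,\qquad\e^2\sum_ia_i^2\le CB^2.
\end{equation}
In particular $\|h\|_{L^2}+\|a\zeta\|_{L^2}\le C(E+B)$. The constants here and below do not depend on $\kappa$, provided $\e$ is small in terms of $\kappa$.

{\em The estimate.} The Neumann spectrum of the hemisphere begins $0,2,2,6$. So the index form of $P_i$, evaluated at $h$, is at least $\frac12\|h_i\|_i^2$. The gradient of $\nu$ decays exponentially. By \eqref{small}, passing to the actual metric and potential therefore costs at most $C\rho\|h_i\|_i^2$. For small $\rho$ we obtain
\[
Q(h,h)\ge E^2/4.
\]
Integration by parts gives
\begin{equation}\label{ibp}
Q(a\zeta,\psi)=\int\nabla a\cdot(\zeta\nabla\psi-\psi\nabla\zeta)-\int a\psi L\zeta.
\end{equation}
In the layers $|\zeta|\le C(\kappa+\e)e^{-ct}$. Taking $\psi=a\zeta$, we get
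\[
Q(a\zeta,a\zeta)\le C\kappa B^2.
\]

Next take $\psi=\sum\pm(a_{i+1}-a_i)\psi_i$. Here the $\psi_i\ge0$ are bump functions with disjoint supports, of fixed size after dilation, centred on the interfaces between consecutive pieces at bounded $t$. Since $\nu_0$ vanishes exactly to first order there, the signs can be chosen so that \eqref{ibp} gives $Q(a\zeta,\psi)\ge cB^2$.

The function $p_i\cdot\nu$ lies in the kernel of the index form of $P_i$. So \eqref{small} gives $|Q(h,\psi)|\le CEB$. Also $|Q(u,\psi)|\le CB\|Lu\|_{L^2}$. Hence
\[
B\le C(E+\|Lu\|_{L^2}).
\]
Finally,
\[
E^2/4-C\kappa B^2\le Q(h,h)-Q(a\zeta,a\zeta)=Q(u,h-a\zeta)\le C(E+B)\|Lu\|_{L^2}.
\]
For small $\kappa$ these two inequalities yield $E+B\le C\|Lu\|_{L^2}$. This proves the first assertion.

{\em The limit.} By transversality, any pair of smooth normal fields on the two bands is the normal part of one smooth vector field $V$. Let $\dot g$ be the Lie derivative of $g$ along $V$. On $\Sigma_\e$ we have
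\[
\int u_\e L(V\cdot\nu)=\int(V\cdot\nu)Lu_\e,\qquad L(V\cdot\nu)=-\langle A,\dot g\rangle+O(1).
\]
The second formula is the variation of $H$ under the flow of $V$, computed as a variation of the metric.

Outside $T'=\{t\le\e^{-1/2}\}$, the functions $V\cdot\nu$ and $L(V\cdot\nu)$ are bounded and converge to their counterparts on $\Sigma$. The area of $T'$ tends to zero. So it remains to show that $I=\int_{T'}u_\e\langle A,\dot g\rangle$ tends to zero.

The quantities $E$ and $B$ of $u_\e$ are bounded. Put $\hat p_i=p_i+a_ie_0/k_0(s_i)$. By \eqref{small} and the Cauchy--Schwarz inequality over the $2/\e$ pieces,
\[
I=\e\sum_i\int_{P_i}(\hat p_i\cdot\nu)\,\langle A,\dot g(s_i,0,0)\rangle+o(1).
\]
Comparing the traces of $h$ on a fixed compact arc of an interface gives
\[
|p_{i+1}-p_i|\le C\big(\|h_i\|_i+\|h_{i+1}\|_{i+1}+\e|p_i|\big).
\]
Thus $\sum_i(|\hat p_{i+1}-\hat p_i|^2+\e^2|\hat p_i|^2)$ is bounded. Now group the pieces in consecutive pairs. Up to an error $O(\e)$ in the coefficients, each pair is a full period, on which \eqref{odd} holds. Hence
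\[
|I|\le C\e\sum_i\big(|\hat p_{i+1}-\hat p_i|+\e|\hat p_i|\big)+o(1)\le C\e^{1/2}+o(1).
\]
So $Lu=f$ in the sense of distributions on both bands. This proves Lemma \ref{linear}.

\subsection{Conclusion}

We claim that \eqref{nd} holds on $\Sigma_\e$ with a constant independent of small $\e$. Otherwise, along a sequence $\e\to0$, there are $u_\e$ with $\|u_\e\|_{0,\delta^*}=1$ and $\|Lu_\e\|_{0,\delta^*-2}\to0$. By elliptic estimates a subsequence converges in $H^1_{loc}$ away from the joint to some $u\in H^0_{\delta^*}(\Sigma)$.

Let $\chi_T$ be an invariant cut-off supported in $T$ and equal to $1$ for $t\le\rho/(2\e)$. The second part of Lemma \ref{linear}, applied to $\chi_Tu_\e$, shows that $Lu=0$ on all of $\Sigma$. So $u=0$. Then $L(\chi_Tu_\e)\to0$ in $L^2$, and the first part gives $\chi_Tu_\e\to0$ in $L^2$. By \eqref{end} the norm of $u_\e$ on the ends tends to zero too. This contradiction proves the claim.

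The hypersurface $\Sigma_\e$ has bounded geometry at scale $\e$, and at scale $r$ on the ends. We may assume that $l$ is large. By duality and elliptic estimates there is an exponent $d$, depending on $l$ and $m$ but not on $j$, such that:
\begin{itemize}
\item $L\colon H^{l+2}_{1/4}\to H^l_{-7/4}$ has a right inverse of norm $O(\e^{-d})$;
\item $\|H\|_{l,-7/4}=O(\e^{j-d})$;
\item on the ball of radius $\e^d$ in $H^{l+2}_{1/4}$, the nonlinear part $\mathcal N$ of the mean curvature of normal graphs satisfies
\[
\|\mathcal N(u)-\mathcal N(u')\|_{l,-7/4}\le C\e^{-d}(\|u\|+\|u'\|)\|u-u'\|.
\]
\end{itemize}
Take $j>10d$. The contraction principle gives an invariant minimal normal graph $\Sigma'$ over $\Sigma_\e$, of norm $O(\e^{j-2d})$. It is admissible by elliptic regularity. Its Jacobi operator differs from that of $\Sigma_\e$ by $O(\e^{j-3d})$, so it still has a right inverse. Thus $\Sigma'$ is nondegenerate.

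Let $K$ be the part of $\Sigma'$ over $\{t\le t_1\}$. Outside $K$ the slope of the wings over $\Sigma$ is $O(e^{-ct_1}+\e)$. So (i) holds if we first take $t_1$ large and then $\e$ small.

The core lies within $O(\e)$ of $Z$ and has volume $O(\e)$. In the quotient, any bounded number of consecutive periods of $K$ form a connected domain of uniformly bounded geometry at scale $\e$. Boundary points with the same $\phi$ are a bounded number of periods apart. Apply the Poincar\'e and trace inequalities on these domains, sum along $Z$, and integrate over the $SO(m-1)$-orbits. This gives both inequalities in (ii) with a constant $O(\e)$, and completes the proof of Proposition \ref{glue}.

\end{document}
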